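\documentclass[12pt]{amsart}
\usepackage[textwidth=420pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand\O{\mathcal O}
\renewcommand\Re{\operatorname{Re}}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\cA{\mathcal A}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cX{\mathcal X}
\newcommand\sfB{\mathsf B}
\newcommand\sfM{\mathsf M}
\newcommand\sfN{\mathsf N}
\newcommand\sfV{\mathsf V}
\newcommand\fq{\mathfrak q}
\newcommand\sr{\mathsf{sr}}
\newcommand\Hd{\mathrm{Hd}}
\newcommand\red{\mathrm{red}}
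\newcommand\vir{\mathrm{vir}}
\newcommand\vd{\mathrm{vd}}
\newcommand\rvd{\mathrm{rvd}}
\newcommand\BM{\mathrm{BM}}
\newcommand\dual{^{\vee}}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Reduced virtual cycles and Hodge loci]{Reduced virtual cycles and smoothness of Hodge loci on Calabi-Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae, Kool and Park proved the variational Hodge conjecture for a surface class on a Calabi-Yau 4-fold which carries a non-zero reduced virtual cycle. We show that the Hodge locus of such a class is moreover \emph{smooth} as a scheme, as they speculated. At a singular point of the Hodge locus all reduced virtual cycles therefore vanish. There we give a different criterion for algebraicity: a non-zero virtual class attached to a vanishing cycle of dimension $k-1$ forces the surface class to stay algebraic in codimension at most $k$. Two examples show that non-reduced Hodge loci occur, and that smoothness does not spread along a component.
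\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X$ be a Calabi-Yau 4-fold with holomorphic volume form $\omega$, and let $\gamma$ be a rational $(2,2)$-class. The deformations of $X$ on which $\gamma$ keeps type $(2,2)$ form the \emph{Hodge locus} $\Hd_\gamma$, an analytic subscheme of the smooth germ $\Def(X)$. Its tangent space is the kernel of the symmetric form
\[\sfB_\gamma(\xi_1,\xi_2)=\int_X\iota_{\xi_1}\iota_{\xi_2}\gamma\cup\omega,\qquad \xi_1,\xi_2\in H^1(X,T_X),\]
whose rank is denoted by $\rho_\gamma$.

Bae, Kool and Park \cite{BKP} constructed projective moduli spaces $P=P^{(q)}_v(X)$ of $\mathrm{PT}_q$ pairs, where $q\in\{-1,0,1\}$ and $v=(0,0,\gamma,\beta,n-\gamma\cdot\mathrm{td}_2(X))$. For $q=-1$ this is the Hilbert scheme. They modified the Oh-Thomas cycle \cite{OT}, of dimension $\vd=n-\frac12\gamma^2$, to a \emph{reduced virtual cycle}
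\[[P]^\red\in A_{\rvd}(P),\qquad \rvd=\vd+\tfrac12\rho_\gamma.\]
They also defined a reduced cycle on the stack $\cM^{H,ss}_v(X)$ of semi-stable sheaves, for any $v$ with $v_2=\gamma$. Their main application is the following.

\begin{theorem}[{\cite[Thm.~1.13, Thm.~1.15]{BKP}}]\label{thm:BKP}
Suppose one of these reduced virtual cycles is non-zero. Take a smooth projective family over a smooth connected scheme with $X$ as a fibre, along which $\gamma$ extends to a flat family of Hodge classes. Then the extension is algebraic on every fibre.
\end{theorem}

This leaves two questions.
\begin{enumerate}
\item[(A)] Do such families exist? The Hodge locus could be a non-reduced point, even if $\ker\sfB_\gamma$ is large.
\item[(B)] What do virtual cycles say about algebraicity at a singular point of the Hodge locus?
\end{enumerate}

\subsection{Smoothness of Hodge loci}
The last remark of \cite[\S5]{BKP} speculates that $[P]^\red\neq0$ forces $\Hd_\gamma$ to be smooth, and verifies this when $\Hd_\gamma$ is already known to be reduced. Our main result proves the statement in full and answers (A).

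\begin{theorem}[Theorem \ref{thm:smooth}]\label{thm:A}
Let $X$ be a Calabi-Yau 4-fold. Suppose that
\[[P^{(q)}_v(X)]^\red\neq0\qquad\text{or}\qquad[\cM^{H,ss}_v(X)]^\red\neq0\]
in the Chow group, for some $v$ with $v_2=\gamma$ and some orientation. Then the analytic scheme $\Hd_\gamma\subseteq\Def(X)$ is smooth of codimension $\rho_\gamma$.
\end{theorem}

The hypothesis is exactly that of Theorem \ref{thm:BKP}. Together, the two theorems produce families of algebraic classes whose dimension is computed by linear algebra on $X$.

\begin{corollary}[Corollary \ref{cor:main}]\hfill
\begin{enumerate}
\item[$(1)$] Assume $H^2(X,\O_X)=0$ in Theorem \ref{thm:A}. Then $\gamma$ stays algebraic along a family over a smooth variety of dimension $h^{3,1}(X)-\rho_\gamma$, whose Kodaira-Spencer map at $X$ has image $\ker\sfB_\gamma$.
\item[$(2)$] On any Calabi-Yau 4-fold, the Oh-Thomas cycle $[P]^\vir$ is zero unless $\gamma$ has type $(2,2)$ on every small deformation of $X$.
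\end{enumerate}
\end{corollary}

The proof uses the superpotential $W=\int\gamma\cup\omega$ on $\Def(X)$. In suitable coordinates
\[W=x_1^2+\cdots+x_{\rho_\gamma}^2+W_0(y),\]
where $W_0$ vanishes to order at least $3$, and $\Hd_\gamma$ is smooth exactly when $W_0=0$. The quadratic part accounts for the cosections removed in \cite{BKP}. The term $W_0$ is invisible to $\sfB_\gamma$, but it is still detected by the \emph{squares} of obstruction classes. If $W_0\neq0$, this lets us write a multiple of the normal cone of $P$ as the intersection of a larger cone with the isotropic quadric. The square root Euler class kills every such intersection.

\subsection{Singular Hodge loci}
By Theorem \ref{thm:A}, the hypothesis of Theorem \ref{thm:BKP} never holds at a singular point of $\Hd_\gamma$. Such points only occur when $H^2(X,\O_X)=0$ (Proposition \ref{prop:h20}). To address (B) we use the whole homology of the Milnor fibre $F_W$ of $W$.

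\begin{theorem}[Theorem \ref{thm:van}]\label{thm:B}
Assume $H^2(X,\O_X)=0$ and fix an orientation on $P$. There are homomorphisms
\[\vir:\widetilde H_{k-1}(F_W,\Z)\to H_{2\vd+k}(P,\Z),\qquad k\geq0,\]
with the following properties.
\begin{enumerate}
\item[$(1)$] If $\rvd\in\Z$, the vanishing sphere of $x_1^2+\cdots+x_{\rho_\gamma}^2$ is sent to $\pm[P]^\red$ in rational homology.
\item[$(2)$] They commute with specialization along $\Hd_\gamma$, also where $\rho_\gamma$ jumps.
\item[$(3)$] If $\vir\neq0$ on $\widetilde H_{k-1}(F_W,\Z)$, then $\gamma$ is algebraic along an analytic subvariety of $\Def(X)$ through $X$ of codimension at most $k$.
\end{enumerate}
\end{theorem}

For $k=\codim\Hd_\gamma$, part (3) gives algebraicity along a whole component of the Hodge locus, with no condition on its singularities. For $k=\rho_\gamma$, it gives a second proof of smoothness when $[P]^\red$ is non-zero in homology. We do not prove the variational Hodge conjecture without a non-vanishing hypothesis, and we do not claim a converse to Theorem \ref{thm:A}.

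\subsection{Examples}
The first example shows that the case left open in \cite{BKP} occurs. The second shows that Theorem \ref{thm:A} cannot be made global, and that Theorem \ref{thm:B}(3) applies at points where Theorem \ref{thm:BKP} does not.

\begin{proposition}[Propositions \ref{prop:fermat}, \ref{prop:quintic}]\hfill
\begin{enumerate}
\item[$(1)$] The Fermat sextic 4-fold has an effective surface class with integral reduced virtual dimensions and with $\Hd_\gamma\cong\Spec\C[\psi]/(\psi^3)$.
\item[$(2)$] There is a pair $(X,\gamma)$ such that $X$ is a singular point of $\Hd_\gamma$ and is a limit of points of $\Hd_\gamma$ with non-zero reduced virtual cycle. At $X$ all reduced virtual cycles vanish, but $\vir\neq0$.
\end{enumerate}
\end{proposition}

\subsection{Related work}
The function $W$ is due to Gukov-Vafa-Witten \cite{GVW}. That it controls the square of the obstruction was expected by Thomas from gauge theory (see \cite[\S5.1]{BKP}) and proved by Park \cite{Par} in derived symplectic geometry. Park and Karpov \cite{Par,Kar} obtain deformation invariance of virtual classes over the locus $W=0$. We give an elementary proof of the version of this identity that we need. The idea of extending the rescaled function $W/\zeta^2$ over the deformation to the normal cone is taken from \cite{Par} and Choa-Oh \cite{CO}. Kiem-Park's vanishing theorem for non-isotropic cosections \cite{KP} is the quadratic analogue of Theorem \ref{thm:A}. A $K$-theoretic counterpart of Lemma \ref{lem:quadric} appears in work of Cao-Toda-Zhao, described in \cite[\S1]{CO}.

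A map from vanishing cycles to the homology of the moduli space was predicted in the introduction of \cite{Par}, as an analytic case of a conjecture of Joyce \cite{JS}. Khan-Kinjo-Park-Safronov \cite{KKPS} have announced a proof of that conjecture, with refined surface counting invariants as an application, and \cite{CO} treats $K$-theory. We therefore claim no priority for the existence of $\vir$. We construct it directly, with the real subbundles of Borisov-Joyce \cite{BJ} and Oh-Thomas \cite{OT2}, in order to prove (1) and (3).

Singular Hodge loci of hypersurfaces have been studied by Maclean \cite{Mac} and Kloosterman \cite{Klo}, among others, and Hodge loci through the Fermat sextic in \cite{BFLV}. Our second example was suggested by Maclean's analysis of coplanar lines on quintic surfaces.

\subsection{Notation and conventions}
\begin{itemize}
\item A \emph{Calabi-Yau 4-fold} is a smooth complex projective variety of dimension $4$ with trivial canonical bundle.
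\item Chow groups have $\Q$-coefficients and are zero in non-integral degrees. Homology has $\Z$-coefficients unless indicated.
\item A virtual cycle is always taken with respect to a given orientation. See \cite{JU} for the existence of orientations.
\item The quadratic function of an orthogonal bundle $E$ is $\fq$. If $E$ is oriented of even rank and $s$ is an isotropic section, $\sqrt e(E,s)$ is the localized square root Euler class of \cite[\S3]{OT}.
\item A cohomology class and its flat transport have the same name.
\end{itemize}

\section{The superpotential}

In this section, we describe the Hodge locus by the superpotential and compare the superpotential with the quadratic function on the normal cone of the moduli space.

\subsection{Equations of the Hodge locus}
By the Bogomolov-Tian-Todorov theorem we can represent $\Def(X)$ by a ball $D\subseteq\C^m$ centred at $0$, which we shrink freely. Extend $\omega$ to a holomorphic family of volume forms $\omega_b$ and put
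\[W(b):=\int_{X_b}\gamma\cup\omega_b,\qquad b\in D.\]
The scheme $\Hd_\gamma$ is the zero scheme of $\gamma$ in the bundle $\mathcal H^4/F^2$. Write $\rho=\rho_\gamma$.

\begin{lemma}\label{lem:split}
The ideal of $\Hd_\gamma$ is generated by $W$ and its first derivatives. There are coordinates $(x,y)$ on $D$ such that
\begin{equation}\label{eq:split}
W=x_1^2+\cdots+x_\rho^2+W_0(y),\qquad W_0\in(y)^3.
\end{equation}
The vectors $\partial/\partial x_i$ at $0$ span a maximal non-degenerate subspace $V$ for $\sfB_\gamma$. The germ $\Hd_\gamma$ is smooth if and only if $W_0=0$, and then it has codimension $\rho$.
\end{lemma}

\begin{proof}
Cup product identifies $\mathcal H^4/F^2$ with $(F^3)\dual$. Contraction with $\omega$ is an isomorphism $H^1(T_X)\to H^1(\Omega^3_X)$, so $\omega$ and its first Gauss-Manin derivatives form a frame of $F^3$. This gives the ideal. The Hessian of $W$ at $0$ is $\int\gamma\cup\iota_{\xi_1}\iota_{\xi_2}\omega=\pm\sfB_\gamma(\xi_1,\xi_2)$, and \eqref{eq:split} follows from the Morse lemma with parameters. Hence $\Hd_\gamma$ is cut out of $\{x=0\}$ by the ideal $(W_0,\partial W_0)\subseteq(y)^2$. Such an ideal defines a smooth germ only if it is zero.
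\end{proof}

In the presence of a holomorphic 2-form the period domain is homogeneous, and a standard argument gives smoothness.

\begin{proposition}\label{prop:h20}
If $H^2(X,\O_X)\neq0$, then $\Hd_\gamma$ is smooth for every $\gamma$.
\end{proposition}

\begin{proof}
By the decomposition theorem \cite{Bea}, $X=X'/G$, where the finite group $G$ acts freely and $X'$ is a product of a torus $A$, irreducible symplectic manifolds $Y_i$, and strict Calabi-Yau manifolds of dimension at least $3$. A factor of the last kind would force $H^2(X',\O_{X'})=0$, so there is none.

The Lie algebra $\mathfrak g=\mathfrak{gl}(H^1(A,\C))\oplus\bigoplus_i\mathfrak{so}(H^2(Y_i,\C))$ acts on $H^*(X',\C)$. On every deformation, the Hodge structure on $H^*$ is induced through this action by those on $H^1(A)$ and $H^2(Y_i)$ \cite{LL,Ver}. By local Torelli, $\Def(X')$ is therefore a neighbourhood of $0$ in $\mathfrak g^{-1,1}$, with Hodge filtration $\exp(\xi)F^\bullet$ at $\xi$. The class $\gamma$ lies in $\exp(\xi)F^2$ exactly when
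\[\exp(-\xi)\gamma=\gamma-\xi\gamma+\tfrac12\xi^2\gamma\in F^2.\]
The equations $\xi^2\gamma=0$ lie in the ideal generated by the linear equations $\xi\gamma=0$. So the Hodge locus in $\Def(X')$ is a linear space. The Hodge locus in $\Def(X)=\Def(X')^G$ is its $G$-fixed locus, which is smooth.
\end{proof}

\subsection{Obstructions along arcs}
Let $\cX\to\Delta$ be a smooth projective family of Calabi-Yau 4-folds over a disc with coordinate $\tau$, and put $X_l:=\{\tau^l=0\}$ for $l\geq1$. Let $I$ be a perfect complex on $X_l$, with restriction $I_0$ to the central fibre. Let $o\in\Ext^2(I_0,I_0)$ be its obstruction class for $X_l\subseteq X_{l+1}$ \cite{Ill,HT}.

\begin{proposition}\label{prop:arc}
There are non-zero constants $\kappa,\kappa'$, depending only on conventions, such that for all holomorphic sections $\omega$ of $F^4$ and $\eta$ of $F^3$,
\begin{align}
\int\ch_2(I_0)\cup\omega&=\kappa\,\tau^{2l}\int\tr(o\circ o)\cup\omega(0)+O(\tau^{2l+1}),\label{eq:quad}\\
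\int\ch_2(I_0)\cup\eta&=\kappa'\tau^{l}\int\tr(\At(I_0)\circ o)\cup\eta(0)^{3,1}+O(\tau^{l+1}).\label{eq:lin}
\end{align}
\end{proposition}

The second formula is the semi-regularity identity of Bloch and Buchweitz-Flenner \cite{Blo,BuF}. The first is a curvilinear form of \cite[Thm.~B, Thm.~D]{Par}.

\begin{proof}
The classes $\At(I_0)$ and $o$ are the two components of the Atiyah class of $I$ relative to $\Delta$, restricted to the central fibre. Up to constants, $\tr(o\circ o)$ and $\tr(\At(I_0)\circ o)$ are thus components of Illusie's second Chern character of $I$, and they are additive in $I$ \cite[Ch.~V]{Ill}. Since $X_l$ is projective, $I$ is represented by a bounded complex of vector bundles. So we may assume that $I$ is a vector bundle.

Choose a $C^\infty$ trivialization of $\cX\to\Delta$ whose horizontal discs are holomorphic \cite[Prop.~9.5]{Voi}. The distributions $T^{0,1}_\tau$ then vary holomorphically. The bundle $I$ amounts to a $C^\infty$ bundle with a partial connection along $T^{0,1}_\tau$, defined and flat modulo $\tau^l$. Extend it to a family of connections which is polynomial in $\tau$, with curvature $R_\tau$. Taking types with respect to the complex structure at $\tau$, we have
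\[R_\tau^{0,2}=\tau^l\big(\alpha+O(|\tau|)\big),\]
where $\alpha$ is a Dolbeault representative of $\pm o$. The form $R_0^{1,1}$ represents $\pm\At(I_0)$.

For every $\tau$, the form $\tr R_\tau^2$ represents the same non-zero multiple of $\ch_2(I_0)$. Represent $\eta$ by a smooth family of closed forms of type $(4,0)+(3,1)$. Comparing types,
\begin{align*}
\tr R_\tau^2\wedge\omega&=\tr (R_\tau^{0,2})^2\wedge\omega,\\
\tr R_\tau^2\wedge\eta&=2\tr(R_\tau^{1,1}R_\tau^{0,2})\wedge\eta^{3,1}+\tr (R_\tau^{0,2})^2\wedge\eta^{4,0}.
\end{align*}
Integration gives both formulas, since $2l\geq l+1$.
\end{proof}

\subsection{Deformation to the normal cone}\label{ss:cones}
From here to the end of the section, assume $H^2(X,\O_X)=0$. An ample line bundle then extends over $\Def(X)$. By slicing a Hilbert scheme, we realize $D$ as a ball in a smooth affine variety $B$ carrying a projective family of Calabi-Yau 4-folds with an algebraic volume form $\omega$.

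We use the following facts from \cite[\S3.5, \S4.4, \S4.5, \S5.1]{BKP}.
\begin{enumerate}
\item[(a)] The $\mathrm{PT}_q$ pairs on the fibres with a fixed Hilbert polynomial form a closed subscheme of $\PP\times B$, for a projective space $\PP$. It has a relative symmetric obstruction theory $\EE$, defined by the Atiyah class and compatible with base change. The obstruction space at $I=[\O\to F]$ is $\Ext^2(I,I)$, with quadratic form $\fq(o)=\int\tr(o\circ o)\cup\omega$.
\item[(b)] Over $D$, the pairs with Chern character $v$ form an open and closed subspace $\cP$ with central fibre $P$. The map $\cP\to D$ factors through the scheme $\Hd_\gamma$.
\item[(c)] There is an orthogonal splitting $\EE|_P=\EE^\red\oplus V\otimes\O_P[1]$. The $V$-component of an obstruction $o$ is given by restricting
\[\sr(o)=\tr(\At(I)\circ o)\in H^3(\Omega^1_X)=H^1(T_X)\dual\]
to $V\cong V\dual$. The intrinsic normal cone of $P$ lies set-theoretically in the summand given by $\EE^\red$, and is isotropic.
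\end{enumerate}
As $\ch_2(I)=-\gamma$, we may multiply $W$ by a non-zero constant so that \eqref{eq:quad} reads $W=\fq(o)\tau^{2l}+O(\tau^{2l+1})$. We do this before choosing the coordinates \eqref{eq:split}.

Let $T\subseteq B$ be a smooth locally closed subvariety through $0$. Over $T\cap D$, let $\sfM$ be the deformation of $\PP\times T$ to the normal cone $\sfN$ of $\cP|_T$, with parameter $\zeta$. Thus $\sfN=\{\zeta=0\}$, and the complement of $\sfN$ is $\PP\times(T\cap D)\times\C^*$. Let $\nu:\widetilde\sfM\to\sfM$ be the normalization. The obstruction theory sends a point $z\in\sfN$ over $I$ to an element of $\Ext^2(I,I)$, so $\fq(z)$ and $\sr(z)$ are defined.

\begin{proposition}\label{prop:extend}\hfill
\begin{enumerate}
\item[$(1)$] The function $W/\zeta^2$ is holomorphic on $\widetilde\sfM$, and takes the values $\fq\circ\nu$ on $\{\zeta=0\}$. In particular it extends continuously to $\sfM$ by $\fq$.
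\item[$(2)$] Let $\xi$ be a holomorphic vector field on $D$ such that $W|_T$ divides $(\partial_\xi W)|_T$. Then $\langle\sr(z),\xi\rangle=0$ for all $z\in\sfN$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a holomorphic arc in $\widetilde\sfM$, centred over $z\in\sfN$ and not contained in $\{\zeta=0\}$. Choose its parameter $\tau$ so that $\zeta=\tau^l$. For $f$ in the ideal of $\cP|_T$, the function $f/\zeta$ is holomorphic on $\sfM$. Hence $f$ vanishes to order at least $l$ on the arc, and its $\tau^l$-coefficient is the value of $f/\zeta$ at $z$. So the arc maps $\Spec\C[\tau]/(\tau^l)$ into $\cP|_T$, and $z$ represents the obstruction to extending this map one order further over $T$. By \cite[\S4]{BF} and functoriality of the Atiyah class, $z$ maps to $\pm o$, where $o$ is the obstruction class of the corresponding complex on $X_l$.

By \eqref{eq:quad}, $W/\zeta^2$ tends to $\fq(z)$ along the arc. Every point of $\{\zeta=0\}$ is the centre of such an arc. A meromorphic function on a normal space which is bounded along all these arcs has no polar divisor, so it is holomorphic. Continuity on $\sfM$ follows because $\nu$ is finite and surjective. This proves (1).

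In (2), $\partial_\xi W$ vanishes on the arc to order at least $2l>l$. Apply \eqref{eq:lin} to $\eta=\nabla_\xi\omega$, whose $(3,1)$-part is $\iota_\xi\omega$.
\end{proof}

Finally we recall how cones give virtual cycles. On a quasi-projective scheme, $\EE$ has a symmetric resolution $[A\to E\to A\dual]$, with $E$ an orthogonal bundle \cite[Prop.~4.1]{OT}. The obstruction theory embeds $[\sfN/T_\PP]$ in $[E/A]$. Let $C\subseteq E$ be its preimage. The two maps
\begin{equation}\label{eq:transfer}
\sfN\longleftarrow\sfN\times_{[E/A]}E\longrightarrow C
\end{equation}
are torsors under $A$ and $T_\PP$, and they respect $\fq$. They identify the Chow groups of $\sfN$ and $C$ up to a shift, and likewise the Borel-Moore homology groups. The same holds for corresponding subsets defined in terms of $\fq$. We call this identification the \emph{transfer}.

For $T=\{0\}$ we write $\sfM_0,\sfN_0,C_0$. Resolve $\EE^\red$, with middle term $E^\red$, and take $E=E^\red\oplus V$. By (c), the cycle $[C_0]$ lies on the quadric cone $Q=\{\fq=0\}\subseteq E^\red$. If $\rvd\in\Z$, then $E^\red$ has even rank and by definition
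\begin{equation}\label{eq:def}
[P]^\red=\sqrt e(E^\red,s)[C_0],
\end{equation}
where $s$ is the tautological section on $Q$.

\section{Smoothness of Hodge loci}

In this section, we prove Theorem \ref{thm:A} in its contrapositive form.

\begin{theorem}\label{thm:smooth}
Let $X$ be a Calabi-Yau 4-fold and suppose that $\Hd_\gamma$ is not smooth. Then
\[[P^{(q)}_v(X)]^\red=0\qquad\text{and}\qquad[\cM^{H,ss}_v(X)]^\red=0\]
for all $v$ with $v_2=\gamma$, all $q$ and $H$, and all orientations.
\end{theorem}

By Proposition \ref{prop:h20} we have $H^2(X,\O_X)=0$, so subsection \ref{ss:cones} applies. By Lemma \ref{lem:split} we have $W_0\neq0$. We may assume that the reduced virtual dimension is an integer. The reduced cycle does not depend on $V$ \cite[Thm.~1.6]{BKP}, and we use the subspace $V$ of Lemma \ref{lem:split}.

\subsection{Stable pairs}

\begin{proof}[Proof of Theorem \ref{thm:smooth} for pairs]
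\emph{Step 1: a test curve.} On a general line through $0$ in $\{x=0\}$, the function $W$ has a zero of finite order $\mu$. Truncating the Taylor series of this line in \'etale coordinates on $B$, we find a smooth algebraic curve $T\subseteq B$ through $0$ with
\[\operatorname{ord}_0(W|_T)=\mu,\qquad\operatorname{ord}_0(x_i|_T)\geq\mu\quad(1\leq i\leq\rho).\]
Shrink $T$ so that $0$ is cut out by a regular function $t$. After shrinking $D$, we have $W|_T=c\,t^\mu u$, where $c\in\C^*$ and $u$ is a holomorphic unit with $u(0)=1$.

By (b), $P':=\cP|_T$ is supported over $0$. It is thus a nilpotent thickening of $P$, open and closed in the algebraic moduli space over $T$. We may therefore take $\sfM$ to be the algebraic deformation to the normal cone of $P'\subseteq\PP\times T$. Cycles on its normal cone $\sfN$ are the same as cycles on $\sfN|_P$. So the transfer \eqref{eq:transfer} can be formed over $P$, with $E=E^\red\oplus V$. Let $[C]$ be the transfer of $[\sfN]$.

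On $T$, the function $W$ divides $\partial W/\partial x_i=2x_i$. Proposition \ref{prop:extend}(2) and (c) show that $[C]$ is a cycle on $E^\red$.

\smallskip
\emph{Step 2: a rational equivalence.} Let $\fq^!$ denote intersection with the principal pseudo-divisor $\{\fq=0\}$. We claim that
\begin{equation}\label{eq:key}
\mu\,[\sfN_0]=\fq^![\sfN]\quad\text{in }A_*(\sfN\cap\{\fq=0\}).
\end{equation}
By Proposition \ref{prop:extend}(1), $g:=c\,t^\mu/\zeta^2$ is a regular function on the normal variety $\widetilde\sfM$, and it equals $\fq\circ\nu$ on the reduced fibre over $\zeta=0$. Its divisor is
\[[\operatorname{div}g]=\mu\,[\mathsf H]+\mathsf Z,\]
where $\mathsf H$ is the closure of $\PP\times\{0\}\times\C^*$ and $\mathsf Z$ is supported on $\{\zeta=0\}$. Intersections of Cartier divisors commute \cite[Thm.~2.4]{Ful}, so
\[\operatorname{div}\zeta\cdot[\operatorname{div}g]=\operatorname{div}g\cdot[\operatorname{div}\zeta]\quad\text{in }A_*(\{\zeta=g=0\}).\]
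We push this identity forward by $\nu$. The term $\operatorname{div}\zeta\cdot\mathsf Z$ is zero, because $\mathsf Z$ lies in the principal divisor $\operatorname{div}\zeta$. The variety $\mathsf H$ maps birationally onto $\sfM_0\subseteq\sfM$. By the projection formula, the left side becomes $\mu[\sfN_0]$. Since $\nu_*[\operatorname{div}\zeta]=[\sfN]$, the right side becomes $\fq^![\sfN]$. This proves \eqref{eq:key}.

\smallskip
\emph{Step 3: vanishing.} The operation $\fq^!$ commutes with flat pullback and proper pushforward. Transferring \eqref{eq:key} and using Step 1, we get
\[\mu\,[C_0]=\fq^![C]\ \text{ in }A_*(Q),\qquad\text{with }[C]\in A_*(E^\red).\]
Now \eqref{eq:def} and Lemma \ref{lem:quadric} below give $\mu\,[P]^\red=0$.
\end{proof}

It remains to supply the lemma used in Step 3.

\begin{lemma}\label{lem:quadric}
Let $E$ be an oriented orthogonal bundle of rank $2r$ on a quasi-projective scheme $S$. Let $Q\subseteq E$ be its quadric cone and $s$ the tautological section. Then the composition
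\[A_*(E)\xrightarrow{\ \fq^!\ }A_{*-1}(Q)\xrightarrow{\sqrt e(E,s)}A_{*-1-r}(S)\]
is zero.
\end{lemma}

\begin{proof}
If $r=0$, then $\fq^!=0$. Let $r\geq1$. The group $A_*(E)$ is generated by the classes $[E|_Z]$ for subvarieties $Z\subseteq S$. Both maps commute with proper pushforward, so it suffices to treat the class $[E]$ when $S$ is a variety. Its image $\sqrt e(E,s)[Q]$ lies in $A_{\dim S+r-1}(S)$, which is zero for $r\geq2$. For $r=1$ we have $E=L\oplus L^{-1}$ with $L$ positive isotropic, and $[Q]=[L]+[L^{-1}]$. The two isotropic lines have opposite signs, so they contribute $[S]$ and $-[S]$.
\end{proof}

\subsection{Semi-stable sheaves}

\begin{proof}[Proof of Theorem \ref{thm:smooth} for sheaves]
Choose $T$ as in Step 1. The relative stack of semi-stable sheaves over $T$ is the quotient of an open subscheme of a Quot scheme by a group $G=\mathrm{PGL}_N$. Its open and closed part containing $\cM^{H,ss}_v(X)=[R/G]$ is again a nilpotent thickening $[R'/G]$. Using a linearized ample line bundle, embed $R'$ as a closed subscheme of a $G$-invariant open subset of $\PP\times T$.

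By \cite[App.~B]{BKP}, the stack has a relative symmetric obstruction theory with obstruction spaces $\Ext^2(F,F)$, and a splitting as in (c). A symmetric resolution now has five terms. The normal cone $[\sfN_0/G]$ and the cone $C_0\subseteq E^\red$ are related by torsors under a vector bundle and a vector bundle stack. These induce isomorphisms of Chow groups, and the reduced cycle is defined by \eqref{eq:def}.

Proposition \ref{prop:arc} holds for all perfect complexes. Hence Proposition \ref{prop:extend} holds for $R'$ with the same proof, once the sign of $W$ is changed to account for $\ch_2(F)=\gamma$. The functions $\zeta$, $g$ and $\fq$ are $G$-invariant. So Steps 2 and 3 apply on the finite-dimensional approximations of the Borel construction which define equivariant Chow groups \cite{EG}. They give $\mu\,[\cM^{H,ss}_v(X)]^\red=0$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:main}
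Let $X$ be a Calabi-Yau 4-fold.
\begin{enumerate}
\item[$(1)$] Suppose $H^2(X,\O_X)=0$ and some reduced virtual cycle with $v_2=\gamma$ is non-zero. Then $X$ is a fibre of a smooth projective family over a smooth variety, whose Kodaira-Spencer map at $X$ is an isomorphism onto $\ker\sfB_\gamma$, and along which $\gamma$ extends to a flat family of algebraic classes.
\item[$(2)$] If $[P^{(q)}_v(X)]^\vir\neq0$, then $\Hd_\gamma=\Def(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Replace $\gamma$ by an integral multiple. By Cattani-Deligne-Kaplan \cite{CDK}, the connected component through $(0,\gamma)$ of the locus of integral Hodge classes in $F^2\to B$ is algebraic. Near this point it is isomorphic to $\Hd_\gamma$, which is smooth by Theorem \ref{thm:smooth}. Apply Theorem \ref{thm:BKP} over a smooth connected Zariski neighbourhood of the point.

(2) If $\rho_\gamma>0$, there is a cosection with nowhere vanishing square, and $[P]^\vir=0$ by \cite{KP} (see \cite[\S5.1]{BKP}). So $\rho_\gamma=0$ and $[P]^\vir=[P]^\red$. By Theorem \ref{thm:smooth}, $\Hd_\gamma$ is smooth of codimension $0$.
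\end{proof}

\section{Vanishing cycles}

In this section, we prove Theorem \ref{thm:B}. We assume $H^2(X,\O_X)=0$ and use subsection \ref{ss:cones} with $T=B$.

\subsection{Statement}
Put
\[Z:=\{W=0\}\subseteq D_+:=\{\Re W\geq0\}\subseteq D.\]
For $b\in\Hd_\gamma$ and a sufficiently small ball $D^b$ around $b$, with $D^0=D$, define
\[\sfV_k(b):=H_k\big(D^b\cap D_+,\ (D^b\cap D_+)\setminus Z\big).\]
The first space of this pair is contractible. By Milnor's fibration theorem, the second is homotopy equivalent to the Milnor fibre of $W$ at $b$. Thus $\sfV_k(0)\cong\widetilde H_{k-1}(F_W)$, where $\widetilde H_{-1}(\emptyset)=\Z$. In coordinates \eqref{eq:split} centred at $b$, a small real disc in $\{y=0\}$ defines a class $\delta_b\in\sfV_{\rho_b}(b)$. Here $\rho_b$ is the rank of $\sfB_\gamma$ on $X_b$.

The image $\Sigma$ of the proper map $\cP\to D$ is a closed analytic subset of $\Hd_\gamma$, and $\gamma$ is algebraic at each of its points. For $D$ small, $\Sigma$ has the same dimension as its germ at $0$, and $P\hookrightarrow\cP$ is a homotopy equivalence. In particular an orientation on $P$ extends uniquely to $\cP$.

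\begin{theorem}\label{thm:van}
There are homomorphisms
\[\vir_b:\sfV_k(b)\to H_{2\vd+k}(\cP_b),\qquad b\in\Hd_\gamma,\quad k\geq0,\]
such that the following hold.
\begin{enumerate}
\item[$(1)$] If $\vd+\frac12\rho_b\in\Z$, then $\vir_b(\delta_b)=\pm[\cP_b]^\red$ in $H_*(\cP_b,\Q)$.
\item[$(2)$] The square whose vertical maps are induced by inclusions commutes:
\[\xymatrix@C+1pc{\sfV_k(b)\ar[r]^-{\vir_b}\ar[d]&H_{2\vd+k}(\cP_b)\ar[d]\\ \sfV_k(0)\ar[r]^-{\vir_0}&H_{2\vd+k}(P)\cong H_{2\vd+k}(\cP).}\]
\item[$(3)$] If $\vir_0\neq0$ on $\sfV_k(0)$, then $\codim\Sigma\leq k$.
\end{enumerate}
\end{theorem}

\subsection{Construction}
Fix a symmetric resolution $[A\to E\to A\dual]$ on the algebraic moduli space over $B$. Choose a real subbundle $E_\R$ on which $\fq$ is positive definite, with $E=E_\R\oplus iE_\R$. A subscript $+$ denotes the part of a cone where $\Re\fq\geq0$. Since $\Re\fq(z_1+iz_2)=|z_1|^2-|z_2|^2$, the projection $E_+\to E_\R$ is proper. The orientation of $\EE$ orients $E_\R$.

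Let $\Gamma\subseteq D_+$ be a locally closed subanalytic subset. By Proposition \ref{prop:extend}(1), the part of $\sfM$ over $\Gamma$ on which $\zeta\in\R_{\geq0}$ and $\Re(W/\zeta^2)\geq0$ is locally compact. It is the disjoint union of the open set $\R_{>0}\times\PP\times\Gamma$ and the closed set $\sfN_+|_\Gamma$. Let $\partial$ be the resulting boundary map in Borel-Moore homology. Define $\Lambda_\Gamma$ as the composition
\begin{multline*}
H^\BM_k(\Gamma)\to H^\BM_{k+2\dim\PP+1}(\R_{>0}\times\PP\times\Gamma)\xrightarrow{\ \partial\ }H^\BM_{k+2\dim\PP}(\sfN_+|_\Gamma)\\
\cong H^\BM_{k+2\operatorname{rk}A}(C_+|_\Gamma)\to H^\BM_{k+2\operatorname{rk}A}(E_\R|_\Gamma)\cong H^\BM_{k+2\vd}(\cP|_\Gamma).
\end{multline*}
The first map is the product with the fundamental class. The maps in the second line are the transfer, proper pushforward, and the Thom isomorphism, where $2\vd=2\operatorname{rk}A-\operatorname{rk}E$. Each map commutes with pushforward along closed inclusions of sets $\Gamma$, and with restriction to open subsets.

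A class in $H_k(D_+,D_+\setminus\Sigma)$ comes from a compact subanalytic pair $(K,K')$ with $K'\cap\Sigma=\emptyset$. Take $\Gamma=K\setminus K'$. Then $\cP|_\Gamma=\cP|_K$ is compact, so $\Lambda_\Gamma$ gives a class in the ordinary homology of $\cP$. By the two compatibilities, enlarging $(K,K')$ does not change this class. We define $\vir_0$ as
\begin{equation}\label{eq:vir}
\sfV_k(0)\to H_k(D_+,D_+\setminus\Sigma)\xrightarrow{\ \Lambda\ }H_{2\vd+k}(\cP)\cong H_{2\vd+k}(P),
\end{equation}
and $\vir_b$ in the same way over $D^b$.

\subsection{Proof of the properties}

\begin{proof}[Proof of Theorem \ref{thm:van}]
(1) We may take $b=0$. Identify the slice $\{y=0\}$ with a neighbourhood of $0$ in $V=\C^\rho$, and let $\Gamma\subseteq\R^\rho$ be the open disc defining $\delta_0$. The slice meets $\Hd_\gamma$ in a reduced point, so $\cP|_V=P\times\{0\}$ by (b). By Lemma \ref{lem:indep} below, we may compute $\Lambda_\Gamma$ with the resolution on $P$ whose middle term is $E^\red\oplus V$.

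Through $x=\zeta x'$, the deformation to the normal cone of $P\times\{0\}$ in $\PP\times V$ is $\sfM_0\times V$. Hence
\[\partial[\R_{>0}\times\PP\times\Gamma]=\pm[\sfN_0]\times[\R^\rho].\]
The obstruction theory relative to $V$ is a map $\EE|_P\to\mathbb L_P\oplus V\dual\otimes\O_P[1]$. By \cite[\S4.5]{BKP}, its components are the obstruction theory of $P$ and, up to sign, the semi-regularity map. So the transfer of the class above is $\pm[C_0]\times[\R^\rho]$, in $E^\red\oplus V$. By Proposition \ref{prop:extend}(1), the form $\fq$ on $V$ is $\sum(x_i')^2$. We can thus take $E_\R=E^\red_\R\oplus\R^\rho$.

The factor $\R^\rho$ now cancels, and $\vir_0(\delta_0)$ is, up to sign, the intersection of the isotropic cone $C_0$ with $iE_\R^\red$ in $E^\red$. After inverting $2$, this intersection is the homology class of $\sqrt e(E^\red,s)[C_0]$, by the comparison of Oh-Thomas \cite[Thm.~4 and its proof]{OT2}. Now apply \eqref{eq:def}.

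(2) Both composites are computed by $\Lambda_\Gamma$ from the same pair $(K,K')$ in $D^b$.

(3) By \eqref{eq:vir}, it suffices to prove
\begin{equation}\label{eq:conn}
H_k(D_+,D_+\setminus\Sigma)=0\quad\text{for }k<m-\dim\Sigma.
\end{equation}
For $D$ small these groups are finitely generated. So it is enough to prove the vanishing for cohomology with coefficients in an arbitrary field $\Bbbk$.

Let $i:Z\to D$ and $j:\Sigma\to Z$ be the inclusions. The complex $i^*R\Gamma_{D_+}\Bbbk_D[m]$ is the sheaf of vanishing cycles of $W$, and it is perverse \cite[Ex.~VIII.13, Cor.~10.3.13]{KS}. Its Verdier dual $\Phi:=i^!\Bbbk_{D_+}[m]$ is then perverse as well. We have
\[H^k(D_+,D_+\setminus\Sigma;\Bbbk)=H^k_\Sigma(D,\Bbbk_{D_+})=H^{k-m}(\Sigma,j^!\Phi).\]
The functor $j^!$ is left exact for the perverse $t$-structure. Hence the cohomology sheaves of $j^!\Phi$ vanish in degrees below $-\dim\Sigma$, and so does its hypercohomology. This is \eqref{eq:conn}.
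\end{proof}

The change of resolution in part (1) is justified as follows.

\begin{lemma}\label{lem:indep}
Up to sign, the map $H^\BM_*(\sfN_+|_P)\to H_*(P)$ in the definition of $\Lambda_\Gamma$ depends neither on $E_\R$ nor on the symmetric resolution of $\EE|_P$.
\end{lemma}

\begin{proof}
Two choices of $E_\R$ are joined by a path, and the corresponding projections from $E_+$ are properly homotopic.

Suppose we add to a resolution an acyclic symmetric complex $[K\to F\to K\dual]$. Then $K\subseteq F$ is maximal isotropic, and $C$ is replaced by $C\times K$. The projection $K\to F_\R$ is a real isomorphism, so the map changes at most by the sign convention for orientations.

It remains to see that two resolutions $R_1,R_2$ become isomorphic after such additions. Pullback to an affine space bundle is an isomorphism on Borel-Moore homology and commutes with our maps. By Jouanolou's trick, we may therefore work on an affine scheme. Write $R_1=[A\xrightarrow{d}E\xrightarrow{d^*}A\dual]$. The equivalence $R_1\simeq R_2$ is now a chain map $f$, and $1-f^*f$ is null-homotopic. Averaging the homotopy with its adjoint gives $h:E\to A$ such that $1-f^*f$ equals $hd$ on $A$ and $dh+h^*d^*$ on $E$. Consider the chain map
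\[f':=\big(hd,\,(h,d^*),\,1\big):R_1\to R_3:=[A\to A\oplus A\dual\to A\dual]\]
to the acyclic hyperbolic complex. Then $f^*f+f'^*f'=1$. So $(f,f')$ embeds $R_1$ as an orthogonal direct summand of $R_2\oplus R_3$. It is a quasi-isomorphism, so the complement is acyclic.
\end{proof}

\section{Examples}

In this section, we exhibit two singular Hodge loci of effective surface classes.

\subsection{A non-reduced point}
Let $X\subseteq\PP^5$ be the zero locus of $F=x_0^6+\cdots+x_5^6$, with hyperplane class $h$.

\begin{proposition}\label{prop:fermat}
There is an effective surface class $\gamma$ on $X$ with $\gamma^2$ odd, $\rho_\gamma=425$, and $\Hd_\gamma\cong\Spec\C[\psi]/(\psi^3)$.
\end{proposition}

Adding points to a surface in this class gives non-empty Hilbert schemes of arbitrarily large integral reduced virtual dimension. Their reduced virtual cycles vanish by Theorem \ref{thm:smooth}. The vanishing result of \cite[\S5.1]{BKP} does not apply, since there is no family along which $\rho_\gamma$ could jump.

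\begin{proof}
\emph{Step 1: periods.} For $a\in\Z_{\geq0}^6$ with $|a|=6k$, put $e_a:=k!\Res(x^a\Omega/F^{k+1})$. By Griffiths \cite{Gri},
\begin{equation}\label{eq:GD}
e_a=0\ \text{ if some }a_i=5,\qquad e_{a+6\epsilon_i}=\tfrac{a_i+1}{6}\,e_a,
\end{equation}
where $\epsilon_i$ is the $i$th unit vector. The $e_a$ with $a\in\{0,\dots,4\}^6$ form a basis of the primitive cohomology. They are eigenvectors with distinct characters for the diagonal action of sixth roots of unity, and $e_a$ has type $(4-k,k)$. Put $\bar a:=(4-a_i)_i$. Complex conjugation exchanges the lines $\C e_a$ and $\C e_{\bar a}$, and the cup product pairs $e_a$ only with $e_{\bar a}$. The Kuranishi family is $F+t$, where $t=\sum t_wx^w$ runs over the span of the $426$ monomials of degree $6$ with exponents at most $4$.

Let $u:=(3,1,1,1,0,0)$ and define, using the componentwise order,
\[\cA:=\{a\in\{0,2,4\}^6:\ |a|=12,\ a\not\geq u,\ \bar a\not\geq u\},\qquad L:=\bigoplus_{a\in\cA}\C e_a\subseteq H^{2,2}(X).\]
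The Galois group of $\Q(e^{2\pi i/6})$ is generated by conjugation, so $L$ is defined over $\Q$. For $\gamma\in L\oplus\C h^2$, define a linear functional by $g(x^a)=g_a:=\int\gamma\cup e_a$. The $g_a$ with $a\in\cA$ are coordinates on $L$, and $g_a=0$ for the other basis elements. Expanding $\Res(\Omega/(F+t))$ gives, up to a constant,
\[W(t)=\sum_{k\geq2}\frac{(-1)^k}{k!}\,g(t^k).\]

\emph{Step 2: the Hessian.} The Hessian is the matrix $(g_{w+w'})$, and its row indexed by $u$ is zero. We claim that for general $g$ the rest of the matrix is invertible. It is block diagonal according to the set $J$ of positions where $w$ is odd. It suffices to find, for each block separately, one $g\in\C^{\cA}$ making it invertible. Write $y_i=x_i^2$ and $x_J=\prod_{j\in J}x_j$. Values of $g$ which are not mentioned are zero.

\begin{itemize}
\item $J=\emptyset$. Take $g=1$ on all $y_i^2y_j^2y_l^2$. The block is the identity on the monomials $y_iy_jy_l$. On the five monomials $y_jy_i^2$ with $j$ fixed, it has zero diagonal and all other entries $1$. This matrix is invertible.
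\item $J=\{j,k\}$. The monomials are $x_J$ times $y_jy_k$, $y_jy_i$, $y_ky_i$, $y_i^2$ or $y_iy_l$, with $i,l\notin J$ distinct. Split the complement of $J$ as $\{i_1,i_2\}\cup\{i_3,i_4\}$, so that the exponents of $y_jy_ky_{i_1}^2y_{i_2}^2$ and $y_jy_ky_{i_3}^2y_{i_4}^2$ lie in $\cA$. At most one of the three splittings is excluded. Take $g=1$ on these two monomials and on the four $y_j^2y_k^2y_i^2$, and $g=2$ on $y_0\cdots y_5$. On $y_jy_k$ and the four $y_i^2$ we get a matrix of determinant $-4$. On $y_{i_1}y_{i_2},y_{i_3}y_{i_4}$ we get $\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$. The remaining monomials form hyperbolic pairs.
\item $|J|=4$. The monomials are the six $x_Jy_i$. Taking $g=1$ on $y_0\cdots y_5$ pairs the two with $i\notin J$. For distinct $i,l\in J$ the entry is $g(x_J^2y_iy_l)$. If $J\neq\{0,1,2,3\}$, at most one pair $\{i,l\}$ is excluded, and we take $g=1$ on two complementary allowed pairs. If $J=\{0,1,2,3\}$, then $x_Jy_0=x^u$, and we take $g=1$ on the three pairs in $\{1,2,3\}$.
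\item $|J|=6$. The only entry is $g(y_0\cdots y_5)$, which we take to be $1$.
\end{itemize}
So for general $g$ the Hessian has rank $425$, with kernel spanned by $x^u$.

\smallskip
\emph{Step 3: the quartic term.} Write $t=\psi x^u+t'$, and give $\psi$ weight $1$ and $t'$ weight $2$. We have $g(x^{3u})=0$ by parity. Up to terms of weight at least $5$,
\[W=\tfrac12g(t'^2)-\tfrac12\psi^2g(x^{2u}t')+\tfrac1{24}\psi^4g(x^{4u}).\]
Completing the square gives $W_0=\lambda(g)\psi^4+O(\psi^5)$. Only even monomials in $t'$ contribute to the middle term. So $\lambda$ is a rational function of $g$, regular wherever the block $J=\emptyset$ is invertible. Evaluate it at the point $g$ used for that block in Step 2, and put $w=(0,2,2,2,0,0)$. By \eqref{eq:GD}, the terms involving $\psi$ or $t_w$ are
\[\tfrac12t_w^2-\tfrac1{12}\psi^2t_w+\tfrac7{864}\psi^4=\tfrac12\big(t_w-\tfrac1{12}\psi^2\big)^2+\tfrac1{216}\psi^4.\]
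Hence $\lambda\neq0$. By Lemma \ref{lem:split}, $\Hd_\gamma\cong\Spec\C[\psi]/(\psi^3)$ whenever the primitive part of $\gamma$ lies in a certain dense Zariski open subset $L^\circ\subseteq L$.

\smallskip
\emph{Step 4: an effective class.} Let $S=\{x_0^3=ix_1^3,\ x_2^3=ix_3^3,\ x_4^3=ix_5^3\}\subseteq X$. It is invariant under the diagonal cube roots of unity, so its primitive class lies in $\C e_{(2,\dots,2)}\subseteq L$. From $c(N_{S/X})=(1+3h)^3/(1+6h)$ we get $S^2=243$. All rational Hodge classes on $X$ are algebraic \cite{Shi}. So the classes $\eta\in L$ of integral cycles form a lattice which is Zariski dense in $L$. Choose $\eta$ such that the primitive part of $[S]+2\eta$ lies in $L^\circ$. Every integral surface is a component of a complete intersection, so $\gamma=[S]+2\eta+Nh^2$ is effective for $N\gg0$. Finally $\gamma^2\equiv243+6N^2\equiv1\pmod2$.
\end{proof}

\subsection{A singular limit of smooth points}
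Consider the $\PP^4$-bundle over $\PP^1$ with Cox coordinates $x_0,x_1$ of degree $(1,0)$, $y_0,\dots,y_3$ of degree $(0,1)$, and $z$ of degree $(-2,1)$. For a smooth quintic surface $T_F=\{F(y)=0\}\subseteq\PP^3$, put
\[X_F:=\{F(y)+z^5(x_0^{10}+x_1^{10})=0\}.\]
This is a smooth anticanonical divisor, hence a Calabi-Yau 4-fold with $H^i(\O)=0$ for $0<i<4$. It contains the divisor $Y=\{z=0\}=\PP^1\times T_F$. Let $j:Y\to X_F$ be the inclusion and $\pi:Y\to T_F$ the projection.

Choose $F_0$ such that $T_{F_0}$ is smooth and its section by $y_0=0$ consists of five lines $L_1,\dots,L_5$ in general position. Let $c=\sum\alpha_i[L_i]$ with pairwise distinct integers $\alpha_i$. Adding the same large integer to all $\alpha_i$, we may assume that $c$ is effective and $c-K_{T_{F_0}}$ is ample. Put
\[X:=X_{F_0},\qquad\gamma:=j_*\pi^*c,\qquad v:=\ch(\O_{\PP^1\times\Gamma})\ \text{ for }\Gamma\in|c|,\qquad q:=-1.\]

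\begin{proposition}\label{prop:quintic}
The germ $\Hd_\gamma$ is singular at $X$. It contains points $b$ arbitrarily close to $0$ with $\rho_b=8$ and $[\cP_b]^\red\neq0$. The map $\vir_0$ is non-zero on $\sfV_8(0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: periods on the quintic.} For a linear form $\lambda$ and $F$ near $F_0$, put $f_\lambda(F):=\int_c\Res(\lambda\Omega/F)$. The Noether-Lefschetz locus $\mathrm{NL}$ of $c$ is the zero locus of $f=(f_{y_0},\dots,f_{y_3})$. Let $r(F)$ be the rank of $df$. We claim that $r(F_0)=3$, and that $r=4$ at points of $\mathrm{NL}$ arbitrarily close to $F_0$.

Near each of the ten nodes $p=L_i\cap L_k$, choose coordinates $(a,a')$ on $T_F$, holomorphic in $F$, in which the dehomogenized function $y_0$ is $aa'-\varepsilon_p(F)$. The nodes impose independent conditions on plane quintics, so the $d\varepsilon_p$ are linearly independent at $F_0$. The flat transport of $[L_i]$ is represented by a piece of the curve $\{y_0=0\}$, closed up by the discs
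\[\Delta_p=\{(\sqrt{\varepsilon_p}\,\sigma,\sqrt{\varepsilon_p}\,\bar\sigma):|\sigma|\leq1\}.\]
The disc $\Delta_p$ enters $[L_i]$ and $[L_k]$ with opposite signs. Holomorphic 2-forms vanish on complex curves, so
\[f_\lambda=\sum_p\pm(\alpha_i-\alpha_k)\int_{\Delta_p}\lambda\,u_p\,da\wedge da'\]
for certain units $u_p$. At $F_0$ this gives $df_\lambda=\sum_pc_p\lambda(p)\,d\varepsilon_p$ with all $c_p\neq0$, which vanishes only for $\lambda\in\C y_0$. Thus $r(F_0)=3$.

On $\Delta_p$ we have $y_0=\varepsilon_p(|\sigma|^2-1)$, so $f_{y_0}=\sum_pu'_p\varepsilon_p^2$ with units $u'_p$. Its Hessian has rank $10$. On the submanifold $f_{y_1}=f_{y_2}=f_{y_3}=0$ of codimension $3$, the Hessian still has rank at least $4$. So $\mathrm{NL}$ is a reduced hypersurface in this submanifold, and $r=4$ at its smooth points. The claim follows.

\smallskip
\emph{Step 2: the rank of $\sfB_\gamma$.} Let $F\in\mathrm{NL}$. Let $K$ be the kernel of
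\[H^1(T_{X_F})\to H^1(N_{Y/X_F})=H^1(K_Y)\cong\C^4.\]
An element $\xi\in K$ comes from a first order deformation of the pair $(X_F,Y)$. This induces a deformation $\xi'$ of $T_F$, and $\iota_\xi\gamma=\pm j_*\pi^*(\iota_{\xi'}c)$. Every first order deformation of $T_F$ arises in this way, by varying $F$. The map $j_*\pi^*$ is injective, because $\pi_*j^*j_*\pi^*=-2$. Hence $\sfB_\gamma:K\to H^1(T_{X_F})\dual$ has rank $r$. Since $\iota_{\xi'}c$ has type $(0,2)$, a second contraction kills it, so $\sfB_\gamma$ vanishes on $K\times K$. Therefore
\[2r\leq\operatorname{rk}\sfB_\gamma\leq r+4.\]
So $\rho_0\leq7$, while $\rho_b=8$ at the points $b\in\Hd_\gamma$ defined by quintics $F\in\mathrm{NL}$ with $r(F)=4$. The dimension of the tangent space of $\Hd_\gamma$ is not locally constant at $0$, so the germ is singular.

\smallskip
\emph{Step 3: the virtual classes.} Let $F\in\mathrm{NL}$, $\Gamma\in|c|$ on $T_F$, and $S=\PP^1\times\Gamma$. By Kodaira vanishing, $|c|\cong\PP^d$ with $d$ independent of $F$, and
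\[h^0(N_{\Gamma/T_F})=d,\qquad h^1(N_{\Gamma/T_F})=h^0(K_{T_F}|_\Gamma)=4.\]
The exact sequence
\[0\to\pi^*N_{\Gamma/T_F}\to N_{S/X_F}\to\O(Y)|_S=\O_{\PP^1}(-2)\boxtimes K_{T_F}|_\Gamma\to0\]
gives $h^0(N_{S/X_F})=d$ and $h^1(N_{S/X_F})\leq8$. So $|c|$ is a connected component of the Hilbert scheme of $X_F$.

Let $\cP^\circ$ be the connected component of $\cP$ with central fibre $|c|$. The vanishing $H^0(\O(Y)|_S)=0$ is an open condition. Hence, for $F$ near $F_0$, every subscheme of $X_F$ parametrized by $\cP^\circ$ lies in $Y$, where it is a divisor of class $\pi^*c$. Thus $\cP^\circ_b=|c|$ for the points $b$ of Step 2.

For these surfaces, $\Ext^2(I_S,I_S)\cong H^1(N_{S/X_F})$ by \cite[Prop.~1.9]{BKP}, and $\sfB_\gamma=\sr\circ\sr\dual$ up to sign. As $\rho_b=8$, the map $\sr$ is injective. By \cite[Thm.~1.7]{BKP}, the part of $[\cP_b]^\red$ on $\cP^\circ_b$ is then $\pm[\PP^d]$. This class has non-zero degree against a relatively ample line bundle, so it is non-zero in $H_*(\cP^\circ,\Q)$. By Theorem \ref{thm:van}(1) and (2), $\vir_0$ is non-zero on the image of $\delta_b$ in $\sfV_8(0)$.
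\end{proof}

\end{document}
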